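\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathfrak B}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gd}{\mathfrak g}
\newcommand{\CR}{\mathcal R}
\newcommand{\CL}{\mathcal L}
\newcommand{\lr}[2]{\langle #1,#2\rangle}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Toric towers and arithmetic monodromy in even dimension}
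\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Szenes and Vergne \cite{SzV}, and independently Karu \cite{Kar}, proved the Mixed Toric Residue Mirror Conjecture of Batyrev and Materov. That theorem describes a family of toric Calabi--Yau complete intersections near a boundary point of its parameter space. In this paper we study the basic global invariant of the same families, the monodromy group.

Consider first the case of hypersurfaces. Let $Y$ be a toric Fano manifold of dimension $d$, and let $\beta_1,\dots,\beta_n$ be the primitive generators of its fan. Batyrev's mirror \cite{Bat2} of the anticanonical hypersurface of $Y$ is a compactification of the family
\[ Z=\Big\{x\in(\C^*)^d;\ \sum_{i=1}^n z_ix^{\beta_i}=c\Big\}. \]
The vanishing cycles span a lattice $V_\Z$ in the middle homology; this is the irreducible piece which carries the periods of the holomorphic volume form. The monodromy group $\Gamma$ lies in the isometry group $\Aut(V_\Z)$, which is symplectic when $\dim Z$ is odd and orthogonal when $\dim Z$ is even. One calls $\Gamma$ \emph{arithmetic} if it has finite index, and \emph{thin} if it is Zariski dense of infinite index. The question of which case occurs goes back to Griffiths and Schmid \cite{GS}; see also \cite{Sar}.

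The question has been studied mainly at two extremes. For large linear systems, arithmeticity follows from the theorems of Ebeling and Janssen, once a member with a sufficiently complicated singularity is found \cite{Eb,Jan,Bea}. For one-parameter hypergeometric families both answers occur. The mirror quintic is thin \cite{BT}, as are several families of fourfolds \cite{BN}, while many other hypergeometric groups are arithmetic \cite{SV,Ven,BDN}. A mirror family with a few parameters falls between these extremes. Here the Zariski closure of $\Gamma$ has been studied in special cases \cite{GK}; see the discussion in \cite{Lun}.

To state our result, recall that the fan of $Y$ contains the fan of a projective space $\PP^{b_1}$ with $b_1\geq1$ \cite{Bat1}. A maximal cone of this subfan determines a smooth toric subvariety of $Y$ of codimension $b_1$. We apply the same fact to this subvariety, and continue until we reach a point. This produces a sequence $(b_1,\dots,b_k)$ with sum $d$, which we call a \emph{type} of $Y$. Different choices may give different types, and the type $(d)$ occurs only for $\PP^d$.

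We prove (Theorem \ref{fano}) that \emph{for every toric Fano manifold $Y\neq\PP^d$ of dimension $d\geq4$ the group $\Gamma$ is arithmetic, except possibly when $d$ is odd and every type of $Y$ has the form
\begin{equation}\label{except}
(d-b,\,b)\quad\text{or}\quad(1,1,b),\qquad b\geq3\text{ odd}.
\end{equation}}
The theorem covers, in every dimension $d\geq 4$,
\begin{itemize}
\item all products of two or more toric Fano manifolds;
\item all toric Fano manifolds with a type of length at least four;
\item all toric Fano manifolds, other than $\PP^d$, with a type whose last entry is even.
\end{itemize}
For Calabi--Yau fourfolds, apart from the sextic, only the types $(2,3)$ and $(1,1,3)$ remain; they correspond to elliptic fibrations over $\PP^3$. We do not decide the cases \eqref{except}.

The point of the paper is the case of even $\dim Z$. There the Picard--Lefschetz transformations are reflections, so they do not supply the unipotent elements from which proofs of arithmeticity start. We obtain such elements from a degeneration, in which the coefficients belonging to the last projective space $\PP^b$ tend to zero. The discriminant then has $b+1$ branches through one point. This yields a relation between a product $u$ of $b+1$ reflections and the logarithm $N$ of a boundary monodromy. For even $b$ the relation reads $u^2=\exp(-2NP)$, where $P$ is a projector, and commutators of conjugates of $NP$ produce an operator of square zero. For odd $b$ we combine the symplectic case, applied to the fibre, with superrigidity. For this reason we treat both parities. The element $u$ is a counterpart of the relative twists studied by Horja \cite{Hor}, but we do not use a mirror theorem.

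The paper is organized as follows. In \S\ref{sec:van} we describe the vanishing cycles of the Cayley polynomial. In \S\ref{sec:crit} we prove the criteria of arithmeticity that we need. The degeneration is analyzed in \S\ref{sec:deg}. In \S\ref{sec:main} we prove a theorem for complete intersections, and deduce the result on Fano manifolds. The appendix checks that the degeneration creates no unwanted singular fibres. As in \cite{SzV}, the polytopes need not be reflexive; this matters here, because we pass to subpolytopes.

\section{Vanishing cycles of the Cayley polynomial}\label{sec:van}

\subsection{Notation and Data}
Let $\gt_\Z$ be a lattice of rank $d$, and let $\B=[\beta_1,\dots,\beta_n]$ be a sequence of distinct nonzero lattice vectors. Fix a partition of the index set into nonempty parts $D_1,\dots,D_l$, and assume that $m=d-l\geq0$. For $a=(c,z)\in(\C^*)^{l+n}$ set
\[ f_k=\sum_{i\in D_k}z_ix^{\beta_i},\qquad Z_a=\{x\in(\C^*)^d;\ f_k(x)=c_k,\ k=1,\dots,l\}. \]
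The \emph{Cayley polynomial} is $F_a=\sum_k\lambda_k(f_k-c_k)$, and its Newton polytope is the \emph{Cayley polytope}. Let $S$ be the set of those $a$ for which no truncation of $F_a$ to a face, the whole polytope included, has a singular zero in the torus. For $a\in S$, the closure $\bar Z_a$ of $Z_a$ in a suitable projective toric manifold is smooth \cite{Kho}.

\begin{definition}
We call $\B$, with its partition, \emph{admissible} if
\begin{enumerate}
\item $\B$ generates $\gt_\Z$, and the origin is interior to its convex hull;
\item there is a relation $\sum u_i\beta_i=0$ with all $u_i>0$, whose partial sums $\sum_{i\in D_k}u_i\beta_i$ span a space of dimension $l-1$;
\item $h^{m,0}(\bar Z_a)=1$, in case $m\geq1$.
\end{enumerate}
\end{definition}

By (1), the residue $\Omega$ of the form $d\log x/\prod_k(c_k-f_k)$ is holomorphic on $\bar Z_a$. For $l=1$, condition (2) follows from (1), and (3) says that the origin is the only interior lattice point of the convex hull \cite{Kho}. From now on all sequences are admissible.

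\subsection{The vanishing lattice}
Take $u_i$ as in (2), and put $z_i=u_i$, $c_k=\sum_{i\in D_k}u_i$. Normalize $\lambda_1=1$. Then $F_a$ has a singular zero at $\lambda=x=1$. Its Hessian consists of the positive definite form $\sum u_i\beta_i^2$, bordered by $l-1$ independent vectors, so it is nondegenerate.

It follows \cite[Chapter 1]{GKZ} that the discriminant $\nabla$ of $F_a$ is an irreducible hypersurface, and that at its generic point $Z_a$ has a single node. The conormal vector of $\nabla$ at such a point has no zero coordinate. The discriminant of a proper face involves only some of the coordinates, hence it does not contain $\nabla$. Thus the monodromy around $\nabla$ is the Picard--Lefschetz transformation of one vanishing cycle.

Call a generic point of $\nabla$ \emph{positive} if the point and its node $(\lambda,x)$ have positive coordinates. Varying $u$ and translating in the torus, we see that the positive points are Zariski dense in $\nabla$. At such a point the node is the unique minimum of the proper function $\sum\lambda_kf_k$ on $\R_{>0}^d$. If we increase $c_1$ slightly, the positive locus $Z_a\cap\R_{>0}^d$ becomes the vanishing sphere; we denote its class by $\delta$. With a suitable orientation, the period
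\[ \mu=\int_\delta\Omega>0 \]
is the density at $c$ of the image of the Haar measure of $\R^d_{>0}$ under $(f_1,\dots,f_l)$.

Let $\CR\subset H_m(\bar Z_a,\Q)$ be the set of monodromy translates of $\pm\delta$. Denote by $V$ and $V_\Z$ its spans over $\Q$ and $\Z$, and by $\Gamma$ the image of $\pi_1(S)$ in $\Aut(V_\Z)$.

\begin{definition}
A \emph{vanishing system} $(V,\Gamma,\CR)$ consists of a rational vector space $V$ with a nondegenerate symmetric or skew form, a group of isometries $\Gamma$, and a spanning set $\CR=\pm\Gamma\delta$, subject to the following conditions.
\begin{itemize}
\item The form is integral on $\CR$, and $\lr\delta\delta=2$ in the symmetric case.
\item $\Gamma$ contains the maps $T_\gamma:v\mapsto v-\lr v\gamma\gamma$ for $\gamma\in\CR$.
\item $\CR$ is \emph{connected}: it is not the union of two nonempty, mutually orthogonal subsets.
\end{itemize}
\end{definition}

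Connectedness implies that the maps $T_\gamma$ act absolutely irreducibly on $V$.

\begin{lemma}\label{system}
With a suitable sign of the intersection form, the triple attached to $\B$ is a vanishing system, and $\dim V\geq m+1$. An element $v\in V$ is determined by the germ of the period $\int_v\Omega$.
\end{lemma}

\begin{proof}
The monodromy representation on $H_m(\bar Z_a,\Q)$ is semisimple \cite{De1}. So is its restriction to the normal subgroup generated by the maps $T_\gamma$. Hence $H_m=V\oplus V^\perp$, and the form on $V$ is nondegenerate.

Let $m\geq1$. The connected components of $\CR$ span finitely many orthogonal summands, which are permuted transitively by $\Gamma$. Under a subgroup of finite index, each summand is absolutely irreducible and occurs only once in $H_m$; therefore it is a Hodge substructure. The form $\Omega$ has a nonzero period on each summand, so there is only one of them, by (3).

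Thus $V$ contains the two extreme Hodge types. If an intermediate type were missing, Griffiths transversality would make a step of the Hodge filtration flat, contrary to irreducibility. So $\dim V\geq m+1$. The classes with zero period form an invariant subspace which does not contain $\delta$, and this subspace is zero.

The case $m=0$ is needed, and claimed, only for $\B=[\beta,-\beta]$. There $Z_a$ consists of two points and the statements are clear.
\end{proof}

\subsection{Subsequences}
We say that a vanishing system $V'$ is \emph{subordinate} to $V$ if for every finite family of vectors in $\CR'$ there is a family in $\CR$ with the same Gram matrix.

\begin{lemma}\label{sub}
Let $\B'\subset\B$ be admissible sequences in the same lattice, where $\B'$ has the induced partition into $l$ parts. Then the system of $\B'$ is subordinate to that of $\B$.
\end{lemma}

\begin{proof}
Represent the given vanishing cycles by spheres in the affine fibres, carried along paths from a base point to nodal parameters. These spheres stay in a compact part of the torus. Give small generic values to the coefficients indexed by $\B\setminus\B'$. The spheres and their intersection numbers persist. The nodes persist too, being nondegenerate critical points of the Cayley polynomial. After a small perturbation the paths lie in $S$ and end at generic points of $\nabla$.
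\end{proof}

\section{Criteria of arithmeticity}\label{sec:crit}

In this section $(V,\Gamma,\CR)$ is an arbitrary vanishing system. We will use three known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item {\rm(\cite[Lemma 1]{BDN}, based on \cite{SV})} A Zariski dense subgroup of an integral symplectic group has finite index if it contains transvections along two linearly independent, orthogonal vectors.
\item {\rm(\cite{BM})} Let $H$ be a simple real algebraic group of real rank at least two. A discrete Zariski dense subgroup of $H$ which contains a lattice of the unipotent radical of a proper parabolic subgroup is a lattice of $H$.
\item {\rm(\cite[Theorem 16.2]{BMS})} For $g\geq2$, any homomorphism from a subgroup of finite index of $\Sp_{2g}(\Z)$ to $\mathrm{GL}_r(\Q)$ agrees with an algebraic representation of $\Sp_{2g}$ on a subgroup of finite index.
\end{enumerate}
\end{theorem}

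\subsection{The skew case}
Here the maps $T_\gamma$ generate a Zariski dense subgroup of $\Sp(V)$ \cite[5.11]{De2}. By an \emph{orthogonal pair} we mean two linearly independent, orthogonal elements of $\CR$. If there is one, then this subgroup has finite index, by Theorem \ref{known} (1). An orthogonal pair in a subordinate system gives one in $V$, since linear independence can be read off from the products with a spanning subset of $\CR'$.

\begin{lemma}\label{skew}
Suppose that there is no orthogonal pair. If $e\in\Gamma$ fixes $\delta$, then $(e^k-1)V\subset\Q\delta$ for some $k\geq1$.
\end{lemma}

\begin{proof}
By Zariski density, $V$ has a basis consisting of vectors $\gamma\in\CR$ with $\lr\gamma\delta\neq0$. Choose $k$ such that $e^k\equiv1$ modulo all the numbers $\lr\gamma\delta^2$. We have
\[ \lr\gamma{T_\delta^je^k\gamma}=\lr\gamma{e^k\gamma}-j\lr\gamma\delta^2, \]
and this vanishes for some integer $j$. The vectors $\gamma$ and $T_\delta^je^k\gamma$ must then be proportional. They have the same nonzero product with $\delta$, so they are equal, and $e^k\gamma-\gamma\in\Q\delta$.
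\end{proof}

\subsection{The symmetric case}
We identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by $(v\wedge v')y=\lr{v'}yv-\lr vyv'$. A direct computation gives
\begin{equation}\label{refl}
X-T_\gamma XT_\gamma=(X\gamma)\wedge\gamma\qquad\text{for }X\in\mathfrak{so}(V),\ \gamma\in\CR.
\end{equation}
The following is a variant of a lemma of Deligne \cite[4.4]{De3}.

\begin{lemma}\label{dense}
If $\Gamma$ is infinite, then it is Zariski dense in $\mathrm O(V)$.
\end{lemma}

\begin{proof}
The complex Lie algebra $\gd$ of the Zariski closure is nonzero. It acts semisimply on $V_\C$, because $\Gamma$ is irreducible. Choose $\gamma\in\CR$ with $A=\gd\gamma\neq0$, and put $V_\gamma=\C\gamma\oplus A$. By \eqref{refl}, $\gd$ is the sum of $A\wedge\gamma$ and of the stabilizer of $\gamma$. Hence $\gd$ preserves $V_\gamma$, and taking brackets we find $\Lambda^2V_\gamma\subset\gd$.

The radical of the form on $V_\gamma$ has an invariant complement, which contains a vector $y$ with $\lr\gamma y\neq0$. For $v$ in the radical, $(v\wedge\gamma)y=\lr\gamma yv$ lies in this complement, so $v=0$. Thus $V_\gamma$ is nondegenerate.

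If $\gamma'\in\CR$ is not orthogonal to $V_\gamma$, then $X\gamma'\neq0$ for some $X\in\Lambda^2V_\gamma$. The element $(X\gamma')\wedge\gamma'$ of $\gd$ preserves $V_\gamma$, which forces $\gamma'\in V_\gamma$. By connectedness, $V_\gamma=V_\C$.
\end{proof}

Denote by $\CL$ the set of nilpotent $X\in\mathfrak{so}(V)$ such that $\exp(kX)\in\Gamma$ for some integer $k\geq1$. If finitely many elements of $\CL$ lie in a Lie algebra of nilpotent operators, then the rational Lie algebra which they generate is contained in $\CL$ \cite[Chapter II]{Rag}. In particular, for an isotropic vector $p\neq0$, the set
\[ U_p=\{v\in p^\perp;\ p\wedge v\in\CL\} \]
is a linear subspace. It is preserved by the stabilizer of $p$ in $\Gamma$.

\begin{lemma}\label{ranktwo}
Assume that $\dim V\geq5$, and that $\CL$ contains an element $X$ of rank two with $X^2=0$. Then $\Gamma$ is arithmetic.
\end{lemma}

\begin{proof}
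We may suppose that $\exp X\in\Gamma$. Choose $\gamma\in\CR$ with $p=X\gamma\neq0$. Then $X=p\wedge q$, where $p$ and $q$ span an isotropic plane, $\lr p\gamma=0$, and $\lr q\gamma=1$. The elements $X$ and $T_\gamma XT_\gamma=X-p\wedge\gamma$ commute, so $q,\gamma\in U_p$.

Let $X'$ be a conjugate of $X$ under $\Gamma$. The vector $p'=X'p$ is isotropic and orthogonal to $p$. Put
\[ v=\lr{p'}q\gamma-\lr{p'}\gamma q\in U_p. \]
Then $v$ is orthogonal to $p'$, and $\lr vv=2\lr{p'}q\lr{p'}{q-\gamma}$. Suppose that $\lr vv\neq0$. Then $p$ and $p'$ span an isotropic plane $J$. The vector $X'v$ lies in the image of $X'$ and is orthogonal to $p$, so it is a multiple of $p'$. Conjugating $p\wedge v$ by $\exp X'$, we obtain $(p+p')\wedge(v+X'v)\in\CL$. Both elements lie in the nilpotent algebra $J\wedge J^\perp$, and their bracket is $-\lr vv\,p\wedge p'$. Hence $p'\in U_p$.

As $X'$ runs over the conjugates of $X$ under $\SO(V_\C)$, the lines $\C p'$ fill a dense subset of the isotropic cone of $p^\perp$. This cone is irreducible and spans $p^\perp$, so $\lr vv$ does not vanish identically. By Lemma \ref{dense} we conclude that $U_p=p^\perp$. Thus $\Gamma$ contains a lattice of the unipotent radical of the stabilizer of the line $\R p$. The real rank is at least two, and Theorem \ref{known} (2) applies.
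\end{proof}

The next lemma is close to the way in which Venkataramana \cite{Ven} enlarges arithmetic orthogonal groups by reflections.

\begin{lemma}\label{transfer}
If a system subordinate to $V$ satisfies the hypotheses of Lemma \ref{ranktwo}, then so does $V$.
\end{lemma}

\begin{proof}
Take $\gamma,p,q$ as in the last proof, in the subordinate system $V'$. Note that $\gamma+p=(\exp X)\gamma\in\CR'$. The group $\Gamma'$ is arithmetic, and $p^\perp/\Q p$ is isotropic of dimension at least three. By Borel's density theorem, the images of $\gamma$ under those elements of $\Gamma'$ which fix $p$ and are trivial modulo $3$ span $p^\perp$. So $p^\perp$ has a basis of vectors $\gamma_i\in\CR'$ with $\lr{\gamma_i}\gamma\neq0$.

Choose counterparts in $\CR$ of the vectors $\gamma$, $\gamma+p$, $\gamma_i$, and of a spanning subset of $\CR'$. We mark them, and the corresponding linear combinations, with a tilde. The vector $\tilde p$ is nonzero, isotropic, and orthogonal to $\tilde\gamma$ and to all $\tilde\gamma_i$. The product of the reflections in $\tilde\gamma$ and $\tilde\gamma+\tilde p$ is $\exp(\pm\tilde p\wedge\tilde\gamma)$, so $\tilde\gamma\in U_{\tilde p}$. Applying $T_{\tilde\gamma_i}$ we obtain $\tilde\gamma_i\in U_{\tilde p}$, and therefore $\tilde q\in U_{\tilde p}$. Since $\tilde q$ is isotropic and $\lr{\tilde q}{\tilde\gamma}=1$, the element $\tilde p\wedge\tilde q\in\CL$ has rank two and square zero.
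\end{proof}

\begin{prop}\label{orth}
Assume that $\dim V\geq5$, and that $\CL$ contains an element $X\neq0$ with $X^2=0$. Then $\Gamma$ is arithmetic, and so is the group of every system to which $V$ is subordinate.
\end{prop}

\begin{proof}
By the two lemmas, it is enough to find a subordinate system satisfying the hypotheses of Lemma \ref{ranktwo}. Suppose that $\exp X\in\Gamma$. For $\gamma_1,\gamma_2,\gamma_3\in\CR$ put $\omega_{ij}=\lr{\gamma_i}{X\gamma_j}$ and
\[ y=\omega_{23}\gamma_1+\omega_{31}\gamma_2+\omega_{12}\gamma_3. \]
The set $\CR$ is Zariski dense in the quadric $\lr vv=2$. Hence we can arrange that $\omega_{12}$, $\lr yy$, $\lr{\gamma_1}{\gamma_2}$ and $\lr{\gamma_1}{\gamma_3}$ are all nonzero.

Let $V'$ be the span of the vectors $\gamma_i$ and $X\gamma_i$, modulo its radical. The vectors $\gamma_1,\gamma_2,X\gamma_1,X\gamma_2$ span a nondegenerate space. The vector $y$ is orthogonal to all $X\gamma_i$, and $Xy$ lies in the radical. Thus $\dim V'=5$, and $X$ has rank two on $V'$.

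Let $\Gamma'$ be the group generated on $V'$ by $\exp X$ and the three reflections, and put $\CR'=\pm\Gamma'\gamma_1$. This set spans $V'$. No generator takes $\gamma_1$ to a vector orthogonal to $\gamma_1$, since $2$ is not a square. Hence $\CR'$ is connected, and $V'$ is the required system.
\end{proof}

\section{A tropical degeneration}\label{sec:deg}

\subsection{Fibred sequences}

\begin{definition}
We say that $\B$ is \emph{fibred over $\PP^b$}, $b\geq1$, if $\B=\B_0\cup[v_0,\dots,v_b]$, where
\begin{itemize}
\item $\B_0$ meets all $l$ parts, and is admissible in the lattice $E$ which it generates;
\item $\gt_\Z=E\oplus\Z v_1\oplus\dots\oplus\Z v_b$, and $w=v_0+\dots+v_b$ lies in $E$.
\end{itemize}
We put $m_0=m-b$, and we require in addition that either $m_0\geq1$, or
\begin{equation}\label{double}
l=1,\quad\B_0=[\beta,-\beta],\quad b\geq3,\quad w=\nu\beta\ \text{ with }|\nu|\neq b+1.
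\end{equation}
\end{definition}

Fix such a sequence. The objects attached to $\B_0$ will carry the index $0$. We give the same coefficient $t$ to all monomials $x^{v_j}$, and write the parameter as $(a,t)$, where $a$ is the parameter of $\B_0$. Fix a positive point $a^\circ\in\nabla_0$, and let $a(s)$ be the point obtained by adding $s$ to its coordinate $c_1$.

\begin{lemma}\label{local}
\begin{enumerate}
\item Every point of $S_0$ has a neighborhood $O$ such that $O\times\{0<|t|<\epsilon\}\subset S$ for some $\epsilon>0$.
\item There is a real analytic germ $\varphi$, with $\varphi(0)=0$ and $\varphi'(0)>0$, with the following property. For small $s$ and small $t\neq0$, the point $(a(s),t)$ lies outside $S$ exactly when $s=\varphi(\zeta t)$ with $\zeta^{b+1}=1$. The fibre then has a single node. For $\zeta=1$ and $t>0$, this node is positive.
\end{enumerate}
\end{lemma}

The proof is given in the appendix. Take a base point $(a(s),t)$ with $0<t\ll s\ll1$. By (2), the positive locus represents the vanishing cycle $\delta$ there, and continues to do so as $t$ decreases to $0$. By (1), there is a homomorphism
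\[ \pi_1(S_0)\times\Z\longrightarrow\Gamma, \]
whose image we denote by $G$. Let $\ell\in G$ be the monodromy of the loop around $t=0$; it is central in $G$. Let $u\in G$ be the monodromy of the loop around $s=0$. The latter loop acts on $V_0$ by $T_{\delta_0}^{\pm1}$.

In the family of $\B$, this loop encloses the $b+1$ points $s=\varphi(\zeta t)$. Hence $u$ is a product of $b+1$ Picard--Lefschetz transformations. Let $W$ be the span of their vanishing cycles, one of which is $\delta$. Then
\begin{equation}\label{supp}
\dim W\leq b+1,\qquad(u-1)V\subset W.
\end{equation}

The $b+1$ curves $s=\varphi(\zeta t)$ and the line $t=0$ are smooth and pairwise transversal. The loop which rotates $s$ and $t$ simultaneously is therefore central in the local fundamental group of their complement. Its monodromy is $e=\ell u$. Consequently, $e$ preserves each of the $b+1$ vanishing cycles up to sign. In particular $W$ is invariant under $e$, $u$ and $\ell$.

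\subsection{The leading term of the periods}
By the monodromy theorem and the regularity theorem \cite{Sch}, the element $\ell$ is quasi-unipotent, and every period of $\Omega$ has a convergent expansion
\begin{equation}\label{expan}
\sum_r t^r\,p_r(a,\tau),\qquad\tau=-(b+1)\log t.
\end{equation}
The exponents $r$ are rational numbers with a common denominator, and are bounded below. The $p_r$ are polynomials in $\tau$ with holomorphic coefficients. Let $N$ be the logarithm of the unipotent part of $\ell$. It acts on the $p_r$ as a nonzero multiple of $\partial_\tau$. Denote by $V^+$ the span of $G\delta$.

\begin{prop}\label{top}
There is a surjection $\pi:V^+\to V_0$, equivariant for $\pi_1(S_0)$, with $\pi\delta=\delta_0$, $\pi\ell=\pi$ and $\pi N=0$, such that $N^bv=0$ implies $\pi v=0$. Moreover, $W$ has the basis $\delta,N\delta,\dots,N^b\delta$, and
\begin{equation}\label{relation}
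u|_W=(-1)^{m_0+1}\exp(-N).
\end{equation}
\end{prop}

\begin{proof}
Use coordinates $x$ on the torus of $E$ and $y_j=x^{v_j}$, so that $y_0\cdots y_b=x^w$. Fix positive $x$ and $C>0$. The set of positive $y$ with $ty_j\leq C$ for all $j$ is a simplex in logarithmic coordinates, of volume $(\tau+O(1))^b/b!$. As $t\to0$, all the terms $ty_j$ are arbitrarily small outside a vanishing proportion of this simplex. On a set where the $f_k$ are bounded, $x$ stays in a compact set. The description of $\mu$ as a density now shows that
\[ \tau^{-b}\mu(a,t)\longrightarrow\mu_0(a)/b! \]
as distributions in the real parameter $a$.

Compare this with \eqref{expan}. Since $\mu_0>0$, the leading term of $\mu$ has $r=0$, and $p_0$ has degree $b$ with leading coefficient $\mu_0/b!$. The group $G$ acts by continuing the coefficients analytically and by translating $\tau$. So for every $v\in V^+$, the polynomial $p_0$ of its period has degree at most $b$, and $\partial_\tau^bp_0$ is the period of $\Omega_0$ over a class $\pi v\in V_0$. This class is unique by Lemma \ref{system}, and $\pi$ has the stated properties.

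In particular $N^b\delta\neq0$. As $W$ is invariant under $N$, \eqref{supp} gives the basis of $W$. Every endomorphism of $W$ which commutes with $N$ is then a polynomial in $N$. Thus the semisimple part of $\ell$ is a scalar on $W$, and this scalar is $1$ because $\pi\ell=\pi$. Likewise $e\delta=\pm\delta$ gives $e|_W=\pm1$. So $u|_W=\pm\exp(-N)$, and the sign is determined by $\pi u\delta=(-1)^{m_0+1}\delta_0$.
\end{proof}

It follows that $N^{b+1}V^+=0$. We also need to know that $G$ moves $W$ sufficiently far.

\begin{lemma}\label{move}
Put $j=b$ if $m_0\geq1$, and $j=b-2$ in the case \eqref{double}. There is $g\in G$ such that $N^jg\delta\notin W$ and $\lr{\pi g\delta}{\delta_0}\neq0$.
\end{lemma}

\begin{proof}
Let $m_0\geq1$. Then $\dim V_0\geq2$ and $\CR_0$ is connected. So we can choose $g$ such that $\pi g\delta$ is neither orthogonal nor proportional to $\delta_0$. If $N^bg\delta$ were in $W$, it would be a multiple of $N^b\delta$, since it is killed by $N$. Then $\pi g\delta$ would be a multiple of $\delta_0$.

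In the case \eqref{double}, $\pi g\delta=\pm\delta_0$ for all $g$, and the second condition always holds. Fix $c$, give the coefficient $z$ to both $x^{\pm\beta}$, and put $\rho=-\log z$. Let $g$ be the monodromy around $z=0$.

For large $M$ and small $\epsilon$, the punctured bidisc $0<|z|<\epsilon$, $0<|t/z^M|<\epsilon$ lies in $S$. By convexity, the positive locus stays smooth as $z$ and $t$ decrease, so it represents $\delta$ there. Each period is a sum of monomials in $z$ and $t$ whose coefficients are polynomials in $(\rho,\tau)$. Let $p$ be the polynomial which multiplies the monomial $1$ in the expansion of $\mu$.

Let $\Vol(\rho,\tau)$ be the Haar volume of the region $\{f_1\leq c\}$ in $\R^d_{>0}$. Then $c\mu=(\partial_\rho+(b+1)\partial_\tau)\Vol$. The region lies between the two polytopes on which every term of $f_1$ is at most $c/n$, respectively at most $c$. Hence, for $\rho>0$ and $\tau>|\nu|\rho$,
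\[ \lim_{\sigma\to\infty}\sigma^{-b-1}\Vol(\sigma\rho,\sigma\tau)=Q(\rho,\tau):=\frac1{b!}\int_{-\rho}^{\rho}(\tau-\nu\xi)^b\,d\xi \]
locally uniformly. So $c\,\sigma^{-b}\mu(\sigma\rho,\sigma\tau)$ tends to $(\partial_\rho+(b+1)\partial_\tau)Q$ as a distribution. On a suitable open subcone, a single monomial dominates the expansion of $\mu$. Comparing, we see that this monomial is $1$, and that the limit is the top homogeneous part of $cp$. Therefore $p^*=c\,\partial_\tau^{b-2}p$ is a quadratic polynomial with top part
\begin{equation}\label{quad}
\tau^2+2(b+1)\rho\tau+\nu^2\rho^2.
\end{equation}

Suppose that $N^{b-2}g\delta\in W$. This vector is killed by $N^3$, so it is a combination of $N^{b-2}\delta$, $N^{b-1}\delta$ and $N^b\delta$. Then $p^*(\rho-2\pi i,\tau)$ is a combination of $p^*$, $\partial_\tau p^*$ and $\partial_\tau^2p^*$. The terms of degree two and one show that the two partial derivatives of \eqref{quad} are proportional. This means that $\nu^2=(b+1)^2$, which was excluded.
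\end{proof}

\section{Arithmeticity of the monodromy}\label{sec:main}

\subsection{Complete intersections}

\begin{theorem}\label{mixed}
Let $\B$ be fibred over $\PP^b$, and assume one of the following:
\begin{enumerate}
\item $m$ is odd;
\item $m$ and $b$ are even;
\item $m$ is even, $b$ is odd, and $\CR_0$ contains an orthogonal pair;
\item $m\geq4$ is even, $b=l=1$, and $w\in\B_0\cup\{0\}$.
\end{enumerate}
Then the monodromy group of $\B$ is arithmetic, and so is that of every admissible sequence in $\gt_\Z$ which contains $\B$ compatibly with the partitions. In case {\rm(1)}, $\CR$ contains an orthogonal pair.
\end{theorem}

\begin{proof}
(1) Suppose that there is no orthogonal pair. By Lemma \ref{skew}, applied to $e^2$, we have $(e^k-1)V\subset\Q\delta$ for some $k\geq1$. This image is invariant under $N$, and $N\delta\notin\Q\delta$; hence $e^k=1$. We may assume that $\ell^k=\exp(kN)$. Then
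\[ NV=(\ell^k-1)V=(u^{-k}-1)V\subset W, \]
contrary to Lemma \ref{move}. So there is an orthogonal pair, and we conclude by Lemma \ref{sub} and Theorem \ref{known} (1).

In the other cases $m\geq4$; for (3) note that $m_0=1$ would give $\dim V_0=2$. Hence $\dim V\geq5$. By Lemma \ref{sub} and Proposition \ref{orth}, it suffices to find a nonzero element of $\CL$ with square zero.

(2) By \eqref{relation}, the only eigenvalue of $u$ on $W$ is $-1$. Together with \eqref{supp}, this gives $V=W\oplus\ker(u-1)$. The projector $P$ onto $W$ is a polynomial in $u$, and
\[ u^2=\exp(-2NP). \]
Take $g$ from Lemma \ref{move}, and put $\delta'=g\delta$, $P'=gPg^{-1}$. The nilpotent operator $N$ commutes with $P$ and $P'$. Hence the Lie algebra generated by $NP$ and $NP'$ consists of nilpotent operators, and lies in $\CL$. Since $[P,[P,[P,P']]]=[P,P']$, this algebra contains $N^{2i}[P,P']$ for every $i\geq1$. The last nonzero term of this sequence has square zero. It remains to show that $N^2[P,P']\neq0$.

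Assume the contrary. Then $P$ preserves the image of $N^2P'$, which is the indecomposable $\Q[N]$-module generated by $N^2\delta'$. So $P$ acts on this module as $1$ or as $0$. In the first case $N^2\delta'\in W$, which contradicts Lemma \ref{move}, since $j\geq2$. In the second case $N^bP\delta'=0$, so $\pi P\delta'=0$. But $P$ induces on $V_0$ the orthogonal projector onto $\Q\delta_0$. Thus $\lr{\pi\delta'}{\delta_0}=0$, which again contradicts Lemma \ref{move}.

(3) Let $G'$ be the normal closure of $u$ in $G$. Its image in $\Sp(V_0)$ is generated by the transvections along $\CR_0$, and is arithmetic by hypothesis.

We claim that every composition factor of the $G'$-module $V$ is trivial or isomorphic to $V_0$. By \eqref{supp}, $G'$ acts trivially on $V/V^+$. On $M=V^+/NV^+$, the image of $u-1$ lies in the line spanned by $\delta$. This line meets the kernel of $\pi:M\to V_0$ trivially. So $u$, and hence $G'$, acts trivially on the kernel. Finally, each $N^iV^+/N^{i+1}V^+$ is a quotient of $M$. This proves the claim.

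It follows that the Zariski closure $H$ of $G'$ is a semidirect product $U\rtimes\Sp(V_0)$, defined over $\Q$, with $U$ unipotent. The Zariski closure $U'$ of $G'\cap U$ is normal in $H$. The group $G'/(G'\cap U)$ is an arithmetic subgroup of $\Sp(V_0)$, where $\dim V_0\geq4$, and it has dense image in $H/U'$. By Theorem \ref{known} (3), the connected group $H/U'$ is a quotient of $\Sp(V_0)$. Therefore $U'=U$, and $G'\cap U$ has finite index in $U(\Z)$. As the image of $G'$ in $\Sp(V_0)$ is arithmetic, $G'$ has finite index in $H(\Z)$.

In particular, $\CL$ contains the logarithm $X$ of a transvection of the Levi factor $\Sp(V_0)$. Under this factor, $V$ is a direct sum of standard and trivial representations. Hence $X^2=0$.

(4) Let $t_0,t_1$ be the coefficients of $x^{v_0},x^{v_1}$. Translating in the torus, we see that a period $\Pi$ depends on them only through $t_0t_1=t^2$. Differentiating under the integral gives $\partial_{t_0}\partial_{t_1}\Pi=D\Pi$. Here $D=\partial_c^2$ if $w=0$, and $D=-\partial_c\partial_{z_i}$ if $w=\beta_i$. Thus
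\[ (t\partial_t)^2\Pi=4t^2D\Pi. \]
For the expansion \eqref{expan} this reads $(r-2\partial_\tau)^2p_r=4Dp_{r-2}$. It follows that $p_r=0$ for $r<0$, and by induction that every $p_r$ has degree at most one. Hence $N^2=0$ on $V$, while $N\delta\neq0$.
\end{proof}

\begin{remark}
The condition on $\nu$ in \eqref{double} cannot be dropped. For $b=3$ and $\nu=4$, completing the square in $x^\beta$ reduces the family to the mirror of the octic in $\PP(1,1,1,1,4)$, whose monodromy is thin \cite{BT}.
\end{remark}

\begin{cor}
Consider a Calabi--Yau complete intersection of $l$ ample divisors in $Y_0\times\PP^b$, where $b\geq2$ is even and $Y_0$ is a product of projective spaces with $\dim Y_0>l$. Then its Batyrev--Borisov mirror family has arithmetic monodromy.
\end{cor}

\begin{proof}
By ampleness, every part of the nef-partition contains a ray of every factor. Hence the relation $\sum\beta_i=0$ satisfies condition (2) of admissibility, both for $\B$ and for $\B_0$. Condition (3) holds because both mirrors are irreducible Calabi--Yau varieties \cite{BB}. Now apply case (1) or case (2) of the theorem.
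\end{proof}

\subsection{Hypersurfaces}
From now on $l=1$.

\begin{definition}
A \emph{tower} of type $(b_1,\dots,b_k)$ in $\B$ is a sequence of disjoint subsets $P_1,\dots,P_k$, with $|P_j|=b_j+1\geq2$, such that
\begin{itemize}
\item the sum of the elements of $P_j$ lies in the span of $P_1\cup\dots\cup P_{j-1}$;
\item omitting one element from each $P_j$ leaves a basis of $\gt_\Z$.
\end{itemize}
\end{definition}

Each union $P_1\cup\dots\cup P_j$ is admissible in the lattice which it generates. Indeed, the origin lies in the relative interior of its convex hull, and this relative interior is contained in the interior of the convex hull of $\B$.

Let $Y$ be a projective toric manifold. By \cite[Proposition 3.2]{Bat1}, there is a set $P_1$ of generators of its fan, with sum zero, all of whose proper subsets span cones. Choose a maximal cone $\sigma$ among these. The star of $\sigma$ defines a projective toric manifold of dimension $d-b_1$. We choose $P_2$ in the same way among the rays of this star, and so on. This constructs a tower, and the types of the towers so obtained are the \emph{types of $Y$}. If $k=1$, then $Y=\PP^d$.

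\begin{theorem}\label{fano}
Let $Y\neq\PP^d$ be a toric Fano manifold of dimension $d\geq4$. If $d$ is odd, assume that $Y$ has a type which is not of the form \eqref{except}. Then the monodromy group of the mirror family of the anticanonical hypersurface of $Y$ has finite index in $\Aut(V_\Z)$.
\end{theorem}

\begin{proof}
Take a tower of the given type; then $k\geq2$. Put $b=b_k$, $\B'=P_1\cup\dots\cup P_k$ and $\B_0=\B'\setminus P_k$. Here $m_0=d-b-1$. If $m_0=0$, then $P_1=[\beta,-\beta]$ and $b\geq3$. The vectors $\pm\beta$ are vertices of the convex hull of $\B$, so neither is the barycenter of $P_2$; hence \eqref{double} holds. Thus $\B'$ is fibred over $\PP^b$, and it is enough to check that one of the cases of Theorem \ref{mixed} applies to $\B'$.

If $d$ is even, we are in case (1). If $d$ is odd and $b$ is even, we are in case (2). Suppose that $d$ and $b$ are odd, so that $d-b$ is even.

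Let $k\geq3$ and $d-b\geq4$. The argument just given applies to the shorter tower $\B_0$, and case (1) provides an orthogonal pair in $\CR_0$. So we are in case (3).

Let $k=2$ and $b=1$. The vector $w=v_0+v_1$ lies in a cone spanned by elements of $P_1$, so $v_0$ and $v_1$ do not span a cone. By strict convexity of the anticanonical support function, $w$ is zero or an element of $P_1$. So we are in case (4).

What remains is $k=2$ with $b\geq3$, and the type $(1,1,d-2)$. These are the types \eqref{except}.
\end{proof}

\begin{cor}
The monodromy group is arithmetic in each of the following cases:
\begin{enumerate}
\item $Y$ is a product of two toric Fano manifolds of positive dimension, and $d\geq4$;
\item $\B$ is any admissible sequence which contains a tower of length at least four.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Types of the two factors may be concatenated in either order. For odd $d$, the two concatenations cannot both have the form \eqref{except}.

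(2) The Fano condition was used in the last proof only for towers of length two. For $k\geq4$ that proof involves only towers of length at least three.
\end{proof}

Statement (2) applies in particular to the nonzero lattice points of any reflexive polytope which contains such a tower, whether or not the toric variety is smooth.

\section{Appendix}

We prove Lemma \ref{local}. Let $a'$ be either a point of $S_0$ or the point $a^\circ$. We first locate the singular zeros of the truncations of the Cayley polynomial as $(a,t)\to(a',0)$ with $t\neq0$.

By the curve selection lemma, it suffices to consider a Puiseux arc of parameters tending to $(a',0)$, together with an arc of singular zeros of the truncation to a fixed face $\Phi$. The valuations of the monomials along the arc define a linear function $\psi$ of their exponents. Rescale $\lambda$ so that the least valuation of a term of the truncation is zero, and let $I$ be the set of exponents for which it is attained. The leading coefficients of these terms form a linear relation among the elements of $I$, in which no coefficient vanishes.

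Suppose that $I$ contains the exponent of one of the terms with coefficient $t$. Projecting the relation to $\gt_\Z/E$, we see that $I$ contains all $b+1$ such exponents, and that they have equal coefficients in the relation. The function $\psi$ takes the same negative value on each of them, and vanishes on the other elements of $I$. Applying $\psi$ to the relation gives a contradiction.

So $I$ is the set of exponents on a face of the Cayley polytope of $\B_0$, and the corresponding truncation at $a'$ has a singular zero in the torus. For $a'\in S_0$ this is impossible, which proves (1).

For $a'=a^\circ$, this face must be the whole Cayley polytope of $\B_0$. That polytope contains the barycenter of the exponents of the terms $\lambda_kc_k$, which is an interior point of the Cayley polytope of $\B$. Hence $\Phi$ is not a proper face. Moreover, if we normalize $\lambda_1=1$, then the coordinates $(\lambda,x)$ of the singular zero tend to the node belonging to $a^\circ$.

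It remains to find the singular zeros near this node. Let $k(j)$ be the index of the part which contains $v_j$. The Cayley polynomial is
\[ F_{0,a^\circ}(\lambda,x)-s+t\sum_{j=0}^b\lambda_{k(j)}y_j,\qquad y_0\cdots y_b=x^w. \]
Its critical points with respect to $y$ are nondegenerate, and are given by
\[ \lambda_{k(j)}y_j=\zeta\eta\ \text{ for all }j,\qquad\zeta^{b+1}=1,\qquad\eta=\Big(x^w\prod_j\lambda_{k(j)}\Big)^{1/(b+1)}. \]
Here we take the branch of $\eta$ which is positive at the node. After eliminating $y$, we are left with the function
\[ F_{0,a^\circ}+(b+1)\zeta t\,\eta-s. \]
For small $t$ it has exactly one critical point near the node, and this point is nondegenerate. The critical value is $\varphi(\zeta t)-s$, where $\varphi$ is real analytic, $\varphi(0)=0$, and $\varphi'(0)$ is the value of $(b+1)\eta$ at the node. For small $t\neq0$ the $b+1$ numbers $\varphi(\zeta t)$ are distinct. For $\zeta=1$ and $t>0$, the critical point has positive coordinates. This proves (2). \qed

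\end{document}
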